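\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\qc{\Delta{\mathcal A}_p(S_n)}
\def\M{{\mathsf M}}
\def\C{{\mathsf C}}
\def\LL{{\mathsf L}}
\def\K{{\mathsf K}}
\def\N{{\mathsf N}}
\def\I{{\mathsf I}}
\def\HH{{\mathcal H}}
\def\cs{{\mathcal S}}
\def\e{{\mathsf e}}
\def\h{{\mathsf h}}
\def\g{{\mathsf g}}
\def\s{{\mathsf s}}
\def\uu{{\mathsf u}}
\def\rh{\widetilde{H}}
\def\ch{{\rm ch}\,}
\def\bigast{\mathop{\mbox{\Large $*$}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quillen complexes of symmetric groups]{Homotopy type, homology and connectivity of Quillen complexes of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$, we decompose the Quillen complex of $S_n$ at $p$ as a wedge of suspensions of $p$-uniform hypergraph matching complexes, and we express the representation of $S_n$ on each of its homology groups in terms of the homology of these complexes. Shareshian and Wachs had obtained such an expression in codimension at most $p-3$. We prove the analogous results for $p=2$, with a complex of nested $2$-sets and $4$-sets in place of the matching complex. We deduce the exact connectivity of the Quillen complex for all $n$ and $p$ and, for $p \le 3$, the exact set of dimensions in which it has nonzero rational homology.
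\end{abstract}

\maketitle

\section{Introduction}

In this paper we carry out, in every dimension, the reduction of the homology of Quillen complexes of symmetric groups at odd primes to that of hypergraph matching complexes. The comparison of these complexes goes back to S. Bouc \cite{Bo1}, and was continued by R. Ksontini \cite{Ks1,Ks2,Ks3}, by J. Shareshian \cite{Sh} and by Shareshian and M. Wachs \cite{SW}. Our method also yields homotopy types, and it applies to the prime two. Homology is taken with complex coefficients unless we say otherwise.

For a finite group $G$ and a prime $p$, the {\it Quillen complex} $\Delta{\mathcal A}_p(G)$ has as its faces the chains of nontrivial elementary abelian $p$-subgroups of $G$. When $G$ is of Lie type in characteristic $p$, it has the homotopy type of the building, and its homology is the Steinberg module (see \cite{Qu}). Much less has been known for $G=S_n$. Two smaller complexes have served as approximations. The faces of the {\it hypergraph matching complex} $\M_p(n)$ are the sets of pairwise disjoint $p$-subsets of $[n]$. The faces of the {\it $p$-cycle complex} $\C_p(n)$ are the sets of subgroups of $S_n$ that are each generated by a $p$-cycle and have pairwise disjoint supports.

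Building on \cite{Ks1} and on a theorem of Bj\"orner, Wachs and Welker \cite{BWW}, Shareshian and Wachs \cite[Theorem 4.7]{SW} expressed the homology of $\qc$ in codimension at most $p-3$ in terms of that of the complexes $\M_p(m)$. This covers $p-2$ of the $\lfloor n/p \rfloor$ possible dimensions. They also conjectured a formula for the top homology of $\M_p(kp+1)$ and proved it for $p=3$. The general case of that conjecture follows from C. Raicu's computation of linear syzygies of Veronese modules \cite[Section 6]{Ra}. In low dimensions, Ksontini \cite{Ks2,Ks3} determined when $\qc$ is simply connected, and Shareshian \cite{Sh} found torsion in the second integral homology group of $\Delta{\mathcal A}_3(S_{13})$. C. Bahran \cite{Ba} showed that the subcomplexes of the commuting complex obtained by bounding the number of $p$-cycles in an element become highly acyclic as $n$ grows. The alternating sum of all the homology representations was studied by Bouc in \cite{Bo2}.

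We remove the restriction on the codimension. Let ${\bf A}_p$ be the sum, over all $n,j \ge 0$, of $t^j$ times the Frobenius characteristic of $\rh_{j-1}(\qc)$, and define ${\bf M}_p$ in the same way from $\M_p(n)$. Let $\g_a$ be the characteristic of the Steinberg module of $GL_a(p)$, inflated to the affine group $AGL_a(p)$ and induced to $S_{p^a}$. Theorem \ref{main} says that for odd $p$,
\[
{\bf A}_p={\bf M}_p\cdot\Big(\sum_{k \ge 0}t^k\e_k[\g_1-\h_p]\Big)
\prod_{a=2,4,\ldots}\Big(\sum_{k \ge 0}t^{ak}\h_k[\g_a]\Big)
\prod_{a=3,5,\ldots}\Big(\sum_{k \ge 0}t^{ak}\e_k[\g_a]\Big).
\]
The formula comes from a decomposition of $\qc$ as a wedge of suspensions of hypergraph matching complexes (Theorem \ref{wedge}). Both theorems have versions for $p=2$. There the role of $\M_p(n)$ is played by the complex $\LL(n)$ whose faces are the collections of $2$-subsets and $4$-subsets of $[n]$ in which any two members are nested or disjoint.

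In Section \ref{bottom} we draw consequences that involve no unknown homology groups. Theorem \ref{conn} gives the exact connectivity of $\qc$ for all $n$ and $p$. For example, if $p \ge 5$ and $n=\sum_a n_ap^a$ in base $p$, then the first nontrivial homotopy group and the first nonzero homology group both lie in dimension
\[
\Big\lfloor \frac{n_1p+n_0+1}{p+1} \Big\rfloor-1+\sum_{a \ge 2}an_a .
\]
Ksontini's theorem on simple connectivity is a special case. For $p=2,3$, Theorem \ref{degrees} lists all dimensions in which the homology is nonzero. In Section \ref{top} we find part of the top homology of $\M_p(n)$ for every nonzero residue of $n$ modulo $p$.

We do not obtain closed formulas for all the homology of $\M_p(n)$ or of $\LL(n)$. For $\M_p(n)$, this is the open problem of finding all syzygies of the $p^{th}$ Veronese modules (see \cite{KRW,Ra}). The series multiplying ${\bf M}_p$ above is invertible, so for odd $p$ that problem is equivalent to finding the homology of all the complexes $\qc$.

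The proof sorts elementary abelian subgroups by their orbits on $[n]$. Intransitive subgroups are handled by induction. A transitive subgroup exists only when $n=p^a$, and it contributes a cone over the building of $GL_a(p)$. (The same induced buildings occur in the work of Arone and Dwyer \cite{AD} on partition complexes.) The main point is that, apart from the smallest values of $a$, the inductive description of the intransitive part shows it to be so highly connected that these cones are attached along null-homotopic maps.

\section{Preliminaries: Notation and known results} \label{prelim}

All complexes are finite and contain the empty face, and the complex with no vertices is the sphere $S^{-1}$. We grade augmented chain complexes by the number of vertices in a face, and accordingly write
\[
\HH_j(\Delta):=\rh_{j-1}(\Delta).
\]
With this grading, the chain complex of a join $\Delta*\Gamma$ is the tensor product of those of $\Delta$ and $\Gamma$. Let $\nu(\Delta) \in \{0,1,\ldots,\infty\}$ be the largest $c$ such that $\Delta$ is $(c-2)$-connected. Thus $\nu(\Delta) \ge 1$ if and only if $\Delta$ has a vertex, $\HH_j(\Delta)=0$ for $j<\nu(\Delta)$, and $\nu(\Delta*\Gamma) \ge \nu(\Delta)+\nu(\Gamma)$. We write $\Sigma^d\Delta$ for $S^{d-1}*\Delta$.

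The next two lemmas are standard. For the first, see \cite[Section 4.G]{Ha}.

\begin{lemma} \label{glue}
Let $\Delta=\bigcup_i\Delta_i$ and $\Gamma=\bigcup_i\Gamma_i$ be finite unions of subcomplexes. If $f:\Delta \to \Gamma$ restricts to a homotopy equivalence $\bigcap_{i \in J}\Delta_i \to \bigcap_{i \in J}\Gamma_i$ for each nonempty set $J$ of indices, then $f$ is a homotopy equivalence.
\end{lemma}

\begin{lemma} \label{bad}
Let $X$ be a set of vertices of $\Delta$. For each face $\gamma \subseteq X$, including the empty one, set $\Lambda_\gamma=\{F:F \cap X=\emptyset,\ F \cup \gamma \in \Delta\}$.
\begin{enumerate}
\item We have $\nu(\Delta) \ge \min_\gamma(|\gamma|+\nu(\Lambda_\gamma))$.
\item There is a spectral sequence converging to $\HH_*(\Delta)$, equivariant for all automorphisms preserving $X$, whose first page in total degree $j$ is $\bigoplus_\gamma {\rm or}_\gamma \otimes \HH_{j-|\gamma|}(\Lambda_\gamma)$. Here ${\rm or}_\gamma$ is the line spanned by an orientation of $\gamma$. The components of $d^1$ are induced, up to sign, by the inclusions $\Lambda_\gamma \subseteq \Lambda_{\gamma \setminus \{x\}}$.
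\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the minimum in (1). Starting from $\Lambda_\emptyset$, add the cones $\gamma*\Lambda_\gamma$ in order of increasing $|\gamma|$. Each is attached along $\partial\gamma*\Lambda_\gamma$, which has $\nu \ge c-1$. By the van Kampen, Mayer--Vietoris and Hurewicz theorems, each attachment preserves the condition $\nu \ge c$. For (2), filter the faces $F$ by $|F \cap X|$.
\end{proof}

Our notation for symmetric functions is that of \cite{SW}. In particular, $\ch$ is the Frobenius characteristic, $\ch\cs^\lambda=\s_\lambda$, brackets denote plethysm, and $l(\lambda)$ is the number of parts of $\lambda$. Set
\[
{\bf A}_p=\sum_{n,j \ge 0}t^j\,\ch\HH_j(\qc),
\]
and define ${\bf C}_p$, ${\bf M}_p$ and ${\bf L}$ in the same way from $\C_p(n)$, $\M_p(n)$ and $\LL(n)$. With $\g_a$ as in the introduction, let $\uu_{a,k}$ be $\h_k[\g_a]$ if $a$ is even and $\e_k[\g_a]$ if $a$ is odd. Note that $\g_1$ is the characteristic of the permutation representation of $S_p$ on its $(p-2)!$ Sylow $p$-subgroups.

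We need the following known results.

\begin{theorem}[Athanasiadis \cite{At}] \label{athan}
For $p \ge 2$ and $n \ge 0$, we have $\nu(\M_p(n)) \ge \lfloor \frac{n+1}{p+1} \rfloor$.
\end{theorem}

\begin{theorem}[Bouc \cite{Bo1}] \label{bouc}
The module $\HH_j(\M_2(n))$ is the direct sum of the $\cs^\lambda$ over all self-conjugate $\lambda \vdash n$ whose Durfee square has side $n-2j$.
\end{theorem}

\begin{theorem}[Shareshian and Wachs {\cite[Theorem 4.7, Remark 4.8]{SW}}] \label{sw}
For every prime $p$, we have ${\bf C}_p={\bf M}_p\sum_{k \ge 0}t^k\e_k[\g_1-\h_p]$.
\end{theorem}

By \cite[Proposition 5.6]{SW}, the chain space of $\M_p(n)$ in degree $j$ has characteristic
\begin{equation} \label{chains}
\e_j[\h_p]\,\h_{n-jp}.
\end{equation}
Every constituent of $\e_j[\h_p]$ occurs in $\h_p^j$, and so has at most $j$ parts.

Finally, it is convenient to replace the Quillen complex by the {\it commuting complex} $\K(G)$, whose faces are the sets of pairwise commuting subgroups of order $p$ in $G$. For an elementary abelian $p$-subgroup $E$, let $D_E$ be the simplex on all subgroups of order $p$ in $E$. The order preserving maps $F \mapsto \langle F \rangle$ and $E \mapsto D_E$ satisfy $\langle D_E \rangle=E$ and $F \subseteq D_{\langle F \rangle}$. They therefore give the well known $G$-homotopy equivalence
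\[
\K(G) \simeq \Delta{\mathcal A}_p(G).
\]
The same maps show that the subcomplex $T_E$ of faces of $D_E$ that do not generate $E$ is equivariantly homotopy equivalent to the building of $GL(E)$. If $|E|=p^a$ then, by the Solomon--Tits theorem, $T_E$ is homotopy equivalent to a wedge of $p^{\binom a2}$ spheres of dimension $a-2$, and its homology is the Steinberg module.

\section{Connectivity of the $p$-cycle complex and of its analogue at the prime two} \label{core}

Suppose each vertex of a complex $\Delta$ has been assigned a nonempty subset of $[n]$, called its {\it support}. For $B \subseteq [n]$, let $\Delta[B]$ be the subcomplex induced on the vertices with support in $B$. For a partition $\pi$ of a subset of $[n]$, let $\Delta[\pi]$ be the subcomplex induced on the vertices whose support lies in a block of $\pi$. For partitions $\pi,\rho$ of the same set, we have $\Delta[\pi] \cap \Delta[\rho]=\Delta[\pi \wedge \rho]$. Call $\Delta$ {\it multiplicative} if
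\[
\Delta[\pi]=\bigast_{B \in \pi}\Delta[B]
\]
for all $\pi$. With the obvious supports, $\M_p(n)$, $\C_p(n)$, $\LL(n)$ and $\K:=\K(S_n)$ are multiplicative.

The following construction generalizes the passage from $\M_p(n)$ to $\C_p(n)$, which is treated as an inflation in \cite{BWW,Sh}. Let $\Delta$ be multiplicative and let $\mathcal B$ be a family of subsets of $[n]$. For each $B \in \mathcal B$, let $W_B$ be a complex that shares one vertex $v_B$ with $\Delta$, where $v_B \in \Delta[B]$. The other vertices of $W_B$ are called {\it new}. They are given support $B$, and belong to no other $W_{B'}$. A {\it packing} is a set $\beta$ of pairwise disjoint members of $\mathcal B$. Set
\[
R_\beta=[n] \setminus \bigcup_{B \in \beta}B, \qquad
J_\beta=\Delta[R_\beta]*\bigast_{B \in \beta}W_B, \qquad
Y=\bigcup_\beta J_\beta.
\]
We say that $Y$ is obtained from $\Delta$ by {\it adjoining} the $W_B$. For a face $F$ of $Y$, let $\beta(F)$ be the set of supports of the new vertices in $F$, and set $J'_\beta=\{F \in J_\beta:\beta(F) \ne \beta\}$.

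\begin{lemma} \label{adjoin}
The complex $Y$ is multiplicative, and $Y[I]$ is obtained from $\Delta[I]$ by adjoining the $W_B$ with $B \subseteq I$. List the packings in any order that extends inclusion. For $\beta \ne \emptyset$, the intersection of $J_\beta$ with the union $Z$ of the earlier $J_\alpha$ is $J'_\beta$, which is contractible. Hence $Z \cup J_\beta \simeq Z \vee J_\beta$, and $\HH_*(Z) \to \HH_*(Z \cup J_\beta)$ is injective.
\end{lemma}

\begin{proof}
Since $\Delta$ is multiplicative and $v_B \in \Delta[B]$, every face $F$ of $Y$ lies in $J_{\beta(F)}$. So a set $F$ of vertices is a face if and only if
\begin{itemize}
\item the supports of its new vertices form a packing $\beta$,
\item for $B \in \beta$, its vertices with support meeting $B$ form a face of $W_B$, and
\item its remaining vertices form a face of $\Delta$.
\end{itemize}
The first two claims follow.

If $F \in J_\alpha \cap J_\beta$ with $\alpha$ earlier than $\beta$, then $\beta(F) \subseteq \alpha \cap \beta \ne \beta$. Conversely, a face $F$ of $J'_\beta$ lies in the earlier complex $J_{\beta(F)}$. Thus $Z \cap J_\beta=J'_\beta$. Now $J'_\beta$ is the union, over $B \in \beta$, of the complexes obtained from $J_\beta$ by replacing the factor $W_B$ by the point $v_B$. Every intersection of these complexes is a cone, so $J'_\beta$ is contractible by Lemma \ref{glue}.
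\end{proof}

For the rest of the paper, set
\[
a_0=\begin{cases}2 & p \mbox{ odd},\\ 3 & p=2,\end{cases}
\qquad q=p^{a_0}, \qquad
\mu(m)=\begin{cases}\lfloor (m+1)/(p+1) \rfloor & p \mbox{ odd},\\ \lfloor 2(m+1)/5 \rfloor & p=2.\end{cases}
\]
Let $\N=\N(n)$ be the union of the $\K[\pi]$ over all partitions $\pi$ of $[n]$ whose blocks have size at most $q/p$. This is an $S_n$-invariant multiplicative subcomplex of $\K$, and $\N[I] \cong \N(|I|)$. If $p$ is odd then $\N(n)=\C_p(n)$.

\begin{lemma} \label{nl}
If $p=2$, then sending each vertex to its support defines an equivariant map $\N(n) \to \LL(n)$ that is a homotopy equivalence.
\end{lemma}

\begin{proof}
Distinct commuting transpositions are disjoint, so for $|B| \le 4$ we get a simplicial map $\K(S_B) \to \LL(n)[B]$. It is an isomorphism if $|B| \le 3$. If $|B|=4$, the target is a cone, and the source is contractible because $S_4$ has a nontrivial normal $2$-subgroup \cite[Proposition 2.4]{Qu}. Now take joins, and apply Lemma \ref{glue} to the covers indexed by the partitions with blocks of size at most $4$.
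\end{proof}

\begin{proposition} \label{coreconn}
For all $p$ and $m$, we have $\nu(\N(m)) \ge \mu(m)$.
\end{proposition}

\begin{proof}
Let $p$ be odd. For each $p$-set $B$, choose a vertex $v_B$ of the discrete complex $W_B=\K(S_B)$. The $v_B$ span a copy of $\M_p(m)$, and $\C_p(m)$ is obtained from this copy by adjoining the $W_B$. If $|\beta|=k$ then $\nu(J_\beta) \ge k+\mu(m-kp) \ge \mu(m)$ by Theorem \ref{athan}. The claim follows from Lemma \ref{adjoin}.

For $p=2$, we must show that $5\nu(\LL(m)) \ge 2m-2$. This holds for $m \le 4$, as $\LL(3)$ has a vertex and $\LL(2),\LL(4)$ are cones. Let $m>4$. We apply Lemma \ref{bad}(1), with $X$ the set of vertices that meet both $Q=[4]$ and its complement.

Suppose the maximal members of a face $\gamma \subseteq X$ are $x$ sets of size $2$ and $y$ sets of size $4$. Let $U$ be their union and set $u=|Q \setminus U|$. A vertex of $\Lambda_\gamma$ contains no member of $\gamma$, so it is either disjoint from $U$ or a $2$-subset of a $4$-set in $\gamma$. Therefore
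\[
\Lambda_\gamma \cong \LL(u)*\LL(m-u-2x-4y)*\bigast_{B \in \gamma,\,|B|=4}\Lambda_\gamma[B].
\]
Each $4$-set $B$ has a $2$-subset that is not in $X$. So either $\gamma$ contains a $2$-subset of $B$, or $\Lambda_\gamma[B]$ has a vertex. By induction on $m$,
\begin{eqnarray*}
5(|\gamma|+\nu(\Lambda_\gamma)) & \ge & 5x+10y+5\nu(\LL(u))+2(m-u-2x-4y)-2 \\
& = & 2m-2+\big(x+2y+5\nu(\LL(u))-2u\big).
\end{eqnarray*}
It remains to check that the expression in the last parentheses is nonnegative. This is clear for $u \in \{0,2,4\}$. If $u=3$ then $x+2y \ge 1$ and $\nu(\LL(3))=1$. If $u=1$ then $|U| \ge 3$, so $x+2y \ge 2$.
\end{proof}

For $N=\sum_aN_ap^a$ written in base $p$, define
\[
\delta(N)=\sum_a aN_a.
\]

\begin{lemma} \label{carry}
If $n=m+iq+p^{a_1}+\cdots+p^{a_k}$ with $m,i \ge 0$ and $a_1,\ldots,a_k \ge a_0$, then
\[
\mu(m+iq)+a_1+\cdots+a_k \ge \mu(m)+\delta(n-m).
\]
If $p \ge 5$, equality holds only when $i=0$ and no exponent occurs $p$ or more times.
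\end{lemma}

\begin{proof}
Since $p^2/(p+1)>p-1$ and $16/5>3$, we have $\mu(m+iq) \ge \mu(m)+ia_0$, strictly if $p \ge 5$ and $i>0$. Now $n-m$ is a sum of powers of $p$ whose exponents add up to $ia_0+a_1+\cdots+a_k$. Replacing $p$ summands $p^a$ by one summand $p^{a+1}$ strictly decreases the sum of the exponents, as $a \ge 2$. Repeating this step leads to the base $p$ expansion.
\end{proof}

\section{Relating the Quillen complex to the hypergraph matching complexes} \label{relate}

For a partition $\pi$, let $S_\pi=\prod_{B \in \pi}S_B$. Then $\K(S_\pi) \cap \K(S_\rho)=\K(S_{\pi \wedge \rho})$. The next lemma is a form of \cite[Proposition 2.6]{Qu}.

\begin{lemma} \label{join}
The inclusion of $\K[\pi]=\bigast_{B \in \pi}\K(S_B)$ in $\K(S_\pi)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
A subgroup of $S_\pi$ lies in the product of its projections. So $\K(S_\pi)$ is covered by the simplices $D_E$ with $E=\prod_BE_B$, where each $E_B \le S_B$ is elementary abelian or trivial. This family is closed under intersection. Each $D_E \cap \K[\pi]$ is a simplex, which has a vertex if $D_E$ does. Apply Lemma \ref{glue}.
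\end{proof}

For $|B|>1$, let $\I(B)$ be the complex of faces of $\K(S_B)$ that generate groups intransitive on $B$. It is the union of the $\K(S_\pi)$ over all partitions $\pi \ne \{B\}$ of $B$. If $|B|$ is not a power of $p$ then $\I(B)=\K(S_B)$. Call $B$ {\it large} if $|B|=p^a$ with $a \ge a_0$, and for such $a$ set
\[
w_a=\frac{(p^a-1)!}{(p-1)(p^2-1)\cdots(p^a-1)}.
\]

\begin{lemma} \label{trans}
Let $B$ be large, with $|B|=p^a$.
\begin{enumerate}
\item The homology of the pair $(\K(S_B),\I(B))$ lies in dimension $a-1$ and has characteristic $\g_a$.
\item If $\nu(\I(B)) \ge a$, then the inclusion of $\I(B)$ extends to a simplicial homotopy equivalence $\I(B) \vee W \to \K(S_B)$. Here $W$ is a triangulated wedge of $w_a$ spheres of dimension $a-1$, attached at any prescribed vertex of $\I(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A transitive abelian group is regular, so its proper subgroups are intransitive. Hence $\K(S_B)$ is obtained from $\I(B)$ by attaching, for each regular elementary abelian $E \le S_B$, the simplex $D_E$ along $T_E$, and no added face lies in two of these simplices. The subgroups $E$ form one conjugacy class, with normalizer $AGL_a(p)$. This proves (1).

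Under the hypothesis of (2), $\I(B)$ is connected and each inclusion $T_E \to \I(B)$ is null-homotopic. As $D_E$ is contractible, it follows from \cite[Proposition 0.18]{Ha} that $\K(S_B) \simeq \I(B) \vee \bigvee_E\Sigma T_E$ relative to $\I(B)$. The total number of spheres is $p^{\binom a2}(p^a)!/|AGL_a(p)|=w_a$. Simplicial approximation on the spheres, keeping the base vertex fixed, makes the equivalence simplicial.
\end{proof}

For each large $B \subseteq [n]$, fix a vertex $v_B$ of $\N[B]$. When $p$ is odd, take it from the copy of $\M_p(n)$ chosen in the proof of Proposition \ref{coreconn}. Suppose that for each large $B$ we are given a triangulated wedge $W_B$ of $w_a$ spheres of dimension $a-1$, where $|B|=p^a$, with base vertex $v_B$. Suppose we are also given a simplicial map $f_B:W_B \to \K(S_B)$ that fixes $v_B$. From now on, $Y$ is the complex obtained from $\N$ by adjoining these $W_B$. Permutations with disjoint supports commute, so the $f_B$ and the inclusion of $\N$ define a simplicial map
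\[
f:Y \to \K.
\]

\begin{proposition} \label{model}
The $W_B$ and $f_B$ can be chosen so that
\begin{enumerate}
\item $f$ restricts to a homotopy equivalence $Y[\pi] \to \K(S_\pi)$ for every partition $\pi$ of every subset of $[n]$, and
\item each $f_B:(W_B,v_B) \to (\K(S_B),\I(B))$ induces an isomorphism in homology.
\end{enumerate}
In particular, $Y \simeq \qc$.
\end{proposition}

\begin{proof}
Since $Y$ is multiplicative, Lemma \ref{join} shows that (1) holds for $\pi$ as soon as $Y[B] \to \K(S_B)$ is a homotopy equivalence for each block $B$ of $\pi$. We arrange this by induction on $|B|$. If $|B| \le q/p$ then $Y[B]=\K(S_B)$ and the map is the identity.

Let $|B|>q/p$, and let $Y^\circ$ be the union of the $Y[\pi]$ over all partitions $\pi \ne \{B\}$ of $B$. This complex involves only choices already made. By induction and Lemma \ref{glue},
\[
f:Y^\circ \to \I(B)
\]
is a homotopy equivalence. Since $|B|>q/p$, we have $\N[B] \subseteq Y^\circ$. Also, a face of $Y[B]$ having a new vertex with support $B' \subsetneq B$ lies in $Y[\{B',B \setminus B'\}]$. Hence $Y^\circ$ is obtained from $\N[B]$ by adjoining the $W_{B'}$ with $B' \subsetneq B$. If $B$ is not large, then $Y^\circ=Y[B]$ and $\I(B)=\K(S_B)$, and we are done.

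Let $B$ be large, with $|B|=p^a$. By Lemma \ref{adjoin}, $Y^\circ$ is homotopy equivalent to a wedge of complexes of the form
\[
\N(iq)*W_{B_1}*\cdots*W_{B_k}, \qquad |B_j|=p^{a_j}, \quad iq+p^{a_1}+\cdots+p^{a_k}=p^a.
\]
By Proposition \ref{coreconn} and Lemma \ref{carry} with $m=0$, each of these has $\nu \ge \delta(p^a)=a$. Thus $\nu(\I(B)) \ge a$, and we take $W_B$ and $f_B$ from Lemma \ref{trans}(2). Then (2) holds, and the composite
\[
Y[B]=Y^\circ \vee W_B \to \I(B) \vee W_B \to \K(S_B)
\]
is a homotopy equivalence.
\end{proof}

We can now state the wedge decomposition. Set $w_1=(p-2)!-1$, and if $p=2$ set $w_2=0$. For a sequence ${\bf k}=(k_1,k_2,\ldots)$ of nonnegative integers such that $m({\bf k}):=n-\sum_ak_ap^a \ge 0$, define
\[
d({\bf k})=\sum_{a \ge 1}ak_a, \qquad
c({\bf k})=\frac{n!}{m({\bf k})!}\prod_{a \ge 1}\frac{1}{k_a!}\Big(\frac{w_a}{(p^a)!}\Big)^{k_a},
\]
with $0^0=1$.

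\begin{theorem} \label{wedge}
Let $n>2p$. If $p$ is odd then
\[
\qc \simeq \bigvee_{\bf k}\ \bigvee_{c({\bf k})}\Sigma^{d({\bf k})}\M_p(m({\bf k})).
\]
If $p=2$, the same holds with $\LL$ in place of $\M_p$.
\end{theorem}

\begin{proof}
For odd $p$, the description of faces in the proof of Lemma \ref{adjoin} shows that $Y$ is also obtained from $\M_p(n)$ in one step. We adjoin both the $W_B$ for large $B$ and the complexes $W_B=\K(S_B)$ for $|B|=p$. The latter are wedges of $w_1$ spheres of dimension $0$. For $p=2$, we use the given description of $Y$ along with Lemma \ref{nl}.

In both cases, $Y \simeq \bigvee_\beta J_\beta$ by Lemma \ref{adjoin}. Every $J_\beta$ is connected because $n>2p$, so the wedge points do not matter. If $\beta$ has $k_a$ members of size $p^a$ for each $a$, then $\bigast_{B \in \beta}W_B$ is homotopy equivalent to a wedge of $\prod_aw_a^{k_a}$ spheres of dimension $d({\bf k})-1$. It remains only to count the packings of each type.
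\end{proof}

For $n \le 2p$ there are no large sets, and $\qc \simeq \N(n)$.

The choices made in Proposition \ref{model} are not equivariant. To find the representations, we use $Y$ to show that an invariant filtration of $\K$ splits in homology.

\begin{theorem} \label{main}
If $p$ is odd then
\[
{\bf A}_p={\bf C}_p\prod_{a \ge 2}\Big(\sum_{k \ge 0}t^{ak}\uu_{a,k}\Big)
={\bf M}_p\cdot\Big(\sum_{k \ge 0}t^k\e_k[\g_1-\h_p]\Big)\prod_{a \ge 2}\Big(\sum_{k \ge 0}t^{ak}\uu_{a,k}\Big).
\]
Moreover,
\[
{\bf A}_2={\bf L}\prod_{a \ge 3}\Big(\sum_{k \ge 0}t^{ak}\uu_{a,k}\Big).
\]
\end{theorem}

\begin{proof}
For a partition or packing $\pi$, let $\omega(\pi)$ be the sum of $|B|^2$ over those $B \in \pi$ with $|B| \ge q$. Refining a partition does not increase $\omega$, and it decreases $\omega$ if a block of size at least $q$ is split. Set
\[
\K_s=\bigcup_{\omega(\pi) \le s}\K(S_\pi), \qquad
Y_s=\bigcup_{\omega(\pi) \le s}Y[\pi]=\bigcup_{\omega(\beta) \le s}J_\beta,
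\]
where $\pi$ runs over partitions of $[n]$ and $\beta$ over packings of large sets. For $s=-1$, we take the chain complexes to be zero. By Proposition \ref{model} and Lemma \ref{glue}, $f:Y_s \to \K_s$ is a homotopy equivalence for all $s \ge 0$. By Lemma \ref{adjoin}, the maps $\HH_*(Y_{s-1}) \to \HH_*(Y_s)$ are injective, so the same is true for the $\K_s$. As each $\K_s$ is $S_n$-invariant, Maschke's theorem gives
\begin{equation} \label{split}
\HH_*(\K) \cong_{S_n} \bigoplus_{s \ge 0}\HH_*(\K_s,\K_{s-1}).
\end{equation}

The relative chain complex $C(\K_s,\K_{s-1})$ is the direct sum, over packings $\beta$ with $\omega(\beta)=s$, of the subcomplexes $C_\beta$ spanned by the faces $F$ such that $\beta$ is the set of large orbits of $\langle F \rangle$. Taking unions of faces defines chain maps
\[
\phi_\beta:C(\N[R_\beta]) \otimes \bigotimes_{B \in \beta}C(\K(S_B),\I(B)) \to C_\beta.
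\]
Their direct sum is $S_n$-equivariant, where tensor factors are permuted with the usual signs.

Similarly, $C(Y_s,Y_{s-1})$ is the direct sum of the complexes
\[
C(J_\beta,J'_\beta)=C(\N[R_\beta]) \otimes \bigotimes_{B \in \beta}C(W_B,v_B),
\]
and on such a summand $f$ induces $\phi_\beta \circ (1 \otimes \bigotimes_Bf_B)$. Both $f$ and the $f_B$ induce isomorphisms in relative homology. Therefore so does each $\phi_\beta$.

By Lemma \ref{trans}(1), if $|B|=p^a$ then the homology of $C(\K(S_B),\I(B))$ has characteristic $\g_a$ and lies in degree $a$ in our grading. Exchanging two such factors introduces the sign $(-1)^a$. The packings with $k_a$ members of size $p^a$ for each $a$ form one orbit, with stabilizer $S_m \times \prod_aS_{k_a}[S_{p^a}]$, where $m=|R_\beta|$. By the K\"unneth formula, this orbit contributes
\[
\Big(\sum_jt^j\,\ch\HH_j(\N(m))\Big)\prod_{a \ge a_0}t^{ak_a}\uu_{a,k_a}
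\]
to the graded characteristic of (\ref{split}). Now sum over all orbits and all $n$, and apply Theorem \ref{sw} or Lemma \ref{nl}.
\end{proof}

\begin{remark}
For odd $p$, a large orbit of size $p^a$ adds $p^{a-1}-a \ge p-2$ to the codimension of a homology class. This is why $\qc$ and $\C_p(n)$ have the same homology in codimension at most $p-3$. The first new terms appear at $n=p^2$. For instance, Theorem \ref{wedge} says that $\Delta{\mathcal A}_3(S_{10})$ is homotopy equivalent to the wedge of $\M_3(10)$ and $25200$ circles. This explains the free factor of rank $25200$ that Minian and Piterman \cite{MP} found in its fundamental group by computer.
\end{remark}

\section{Connectivity and nonvanishing homology of the Quillen complex} \label{bottom}

Call an integer $m \ge 0$ {\it exceptional} if $(p,m)$ is $(2,2)$, $(2,4)$ or $(3,3)$. In these cases $\N(m)$ and $\Delta{\mathcal A}_p(S_m)$ are contractible. We begin by locating some nonzero homology of $\N(m)$ in the other cases.

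\begin{lemma} \label{lhom}
Let $m>0$ and $r=m-2j$. If $\HH_j(\LL(m)) \ne 0$ then $1 \le r \le \sqrt m$. Conversely, $\HH_j(\LL(m)) \ne 0$ if $r=1$, or if $r=2$ and $m \ge 6$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{bad}(2) with $X$ the set of all $4$-sets. If $|\gamma|=i$ then $\Lambda_\gamma$ is the join of $\M_2(m-4i)$ and $i$ copies of $\M_2(4)$. The only homology of $\M_2(4)$ is $\HH_1 \cong \cs^{(2,2)}$. By Theorem \ref{bouc}, the first page in total degree $j$ has characteristic
\begin{equation} \label{page}
\sum_{i \ge 0}\sum_\rho\h_i[\s_{(2,2)}]\,\s_\rho,
\end{equation}
where $\rho \vdash m-4i$ is self-conjugate with Durfee square of side $r$. This is zero unless $0 \le r \le \sqrt m$.

If $r=0$, then only those $\gamma$ that partition $[m]$ contribute. For such a $\gamma$ and $B \in \gamma$, we have $\Lambda_{\gamma \setminus \{B\}}=\Lambda_\gamma$, and $\gamma \setminus \{B\}$ determines $\gamma$. So $d^1$ is injective in degree $j$, and $\HH_j(\LL(m))=0$.

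For the converse, it suffices to find a Specht module that occurs exactly once in the whole first page, and does so in degree $j$. If $r=1$, take the hook $(j+1,1^j)$. It occurs once for $i=0$, while every constituent with $i>0$ contains $(2,2)$.

If $r=2$ and $m=2k \ge 6$, take $\lambda=(k,2,1^{k-2})$, which again occurs once for $i=0$. In any degree, the partitions $\rho$ in (\ref{page}) have even size, so they are empty or contain $(2,2)$. If $\rho$ is empty then $i \ge 2$. Hence every constituent with $i>0$ occurs in some $\s_{(2,2)}\s_\tau$ with $\tau \supseteq (2,2)$. This excludes $\lambda$, because $\s_{\lambda/(2,2)}=\h_{k-2}\e_{k-2}$ is a sum of hooks.
\end{proof}

Set $\theta(0)=0$, and $\theta(m)=\lfloor (m-1)/p \rfloor$ for $m>0$.

\begin{lemma} \label{nonzero}
\mbox{}
\begin{enumerate}
\item If $p \le 3$ and $m$ is not exceptional, then $\HH_{\theta(m)}(\N(m)) \ne 0$.
\item If $p \ge 5$ and $m<p^2$, then $\HH_{\mu(m)}(\N(m)) \ne 0$.
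\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $m<p$. For $p=2$, use Lemmas \ref{nl} and \ref{lhom}.

Let $p=3$, so $\N(m) \cong \M_3(m)$. As in \cite[Section 5]{SW}, we compare numbers of parts. Write $|_k$ for the projection onto the span of the $\s_\lambda$ with $l(\lambda)=k$, and $\kappa_k$ for the linear map $\s_\lambda \mapsto \s_{\lambda+(1^k)}$. A theorem of Carr\'e (see \cite[Theorem 5.4]{SW}) states that
\[
\e_k[\h_3]|_k=\kappa_k(\h_k[\h_2]).
\]
If $m=3k+b$ with $b \in \{1,2\}$, then by (\ref{chains}) and Pieri's rule, the top chain space has a constituent with $k+1$ parts, and the chain space in degree $k-1$ has none. So $\HH_k \ne 0$. If $m=3k$ with $k \ge 2$, then constituents with $k$ parts occur only in degrees $k-1$ and $k$. By Pieri's rule,
\[
(\e_{k-1}[\h_3]\h_3-\e_k[\h_3])|_k=\kappa_k(\h_{k-1}[\h_2]\h_2-\h_k[\h_2])=\kappa_k(\s_{(k-1,1)}[\h_2]).
\]
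This is nonzero and Schur positive, so $\HH_{k-1} \ne 0$.

Let $p \ge 5$ and $m=kp+b$ with $0 \le k,b<p$. If $k \le b+1$ then $\mu(m)=k$, and $\ch\HH_k(\C_p(m))$ contains the nonzero term $\e_k[\g_1-\h_p]\h_b$ by Theorem \ref{sw}. If $k \ge b+2$ then $\mu(m)=k-1$, and by Theorem \ref{athan} the homology of $\M_p(m)$ lies in degrees $k-1$ and $k$. Evaluating the alternating sum of the functions (\ref{chains}) at $(1,1,0,0,\ldots)$ gives
\[
\sum_{j=0}^k(-1)^j\binom{p+1}{j}\big((k-j)p+b+1\big)=(-1)^k\binom pk(b+1-k),
\]
both sides being the coefficient of $z^k$ in $(b+1)(1-z)^p+pz(1-z)^{p-1}$. This number is nonzero with sign $(-1)^{k-1}$, and Schur functions are nonnegative at the given point. So $\HH_{k-1}(\M_p(m)) \ne 0$, and Theorem \ref{sw} completes the proof.
\end{proof}

\begin{theorem} \label{conn}
Let $p$ be any prime and suppose $n$ is not exceptional. Let $m$ be the least nonnegative integer that is congruent to $n$ modulo $q$ and is not exceptional. Set
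\[
c=\mu(m)+\delta(n-m).
\]
Then $\qc$ is $(c-2)$-connected and $\rh_{c-1}(\qc) \ne 0$.
\end{theorem}

\begin{proof}
We have $\qc \simeq \bigvee_\beta J_\beta$, over packings $\beta$ of large sets. If $|R_\beta|$ is exceptional then $J_\beta$ is contractible. Otherwise $|R_\beta|=m+iq$ with $i \ge 0$, and $\nu(J_\beta) \ge c$ by Proposition \ref{coreconn} and Lemma \ref{carry}.

If $p=2$ then $m \in \{0,1,3,5,6,7,10,12\}$, and if $p=3$ then $m \in \{0,1,2,4,5,6,7,8,12\}$. In all these cases $\mu(m)=\theta(m)$. So for every $p$, Lemma \ref{nonzero} gives $\HH_{\mu(m)}(\N(m)) \ne 0$. Let $n-m=\sum_an_ap^a$ in base $p$. By Theorem \ref{main}, $\HH_c(\qc)$ has a summand with the nonzero characteristic
\begin{equation} \label{bot}
\ch\HH_{\mu(m)}(\N(m))\prod_{a \ge a_0}\uu_{a,n_a}.
\end{equation}
\end{proof}

In particular, for fixed $p$ the connectivity of $\qc$ tends to infinity with $n$, but is $O((\log n)^2)$. The equality case of Lemma \ref{carry} yields the following.

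\begin{corollary}
If $p \ge 5$, then the bottom nonzero homology group of $\qc$ has characteristic {\rm (\ref{bot})}. For $n=p^a$ with $a \ge 2$, it lies in dimension $a-1$ and is the Steinberg module of $GL_a(p)$ induced from $AGL_a(p)$.
\end{corollary}

For the two smallest primes, we can decide in every dimension whether the homology vanishes. This is possible because any undetermined homology of $\N(m)$ lies in a degree that is also reached through orbits of size $q$.

\begin{theorem} \label{degrees}
Let $p \in \{2,3\}$. Then $\rh_{j-1}(\qc) \ne 0$ if and only if
\[
n=m+p^{a_1}+\cdots+p^{a_k} \quad \mbox{and} \quad j=\theta(m)+a_1+\cdots+a_k
\]
for some nonexceptional $m \ge 0$, some $k \ge 0$ and some $a_1,\ldots,a_k \ge a_0$.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{main} and Lemma \ref{nonzero}(1). For necessity, by Theorem \ref{main} it is enough to prove the following: if $\HH_j(\N(m)) \ne 0$, then for some $s \ge 0$ the number $m'=m-sq$ is nonnegative and not exceptional, and $j'=j-sa_0$ equals $\theta(m')$.

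We may assume $m>0$. Then $r=m-pj$ is positive. For $p=2$ this is in Lemma \ref{lhom}. For $p=3$ it holds because a perfect matching is determined by all but one of its hyperedges, so that $\M_3(3j)$ has no nonzero top cycle. Write $r=ps+b$ with $1 \le b \le p$. Since $q-pa_0=p$ for both primes, we have $m'=pj'+b$. It therefore suffices to show that $m'$ is positive and not exceptional. This is clear if $s=0$, so let $s \ge 1$.

If $p=2$ then $m' \ge r^2-8s$ by Lemma \ref{lhom}. For $b=1$, the number $m'$ is odd and at least $(2s-1)^2$. For $b=2$, it is at least $4s^2+4 \ge 8$.

If $p=3$ then $4j \ge m-2$ by Theorem \ref{athan}, that is, $j \ge r-2$. So $j' \ge s+b-2 \ge b-1$. Thus $m'>0$, and $m' \ge 9$ when $b=3$.
\end{proof}

The table below lists the dimensions $i$ with $\rh_i(\qc) \ne 0$ for several $n$. They need not form an interval.
\[
\begin{array}{|c||c|c|}
\hline n & p=2 & p=3 \\ \hline \hline
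8 & 2 & 1 \\ \hline
9 & 2,3 & 1 \\ \hline
10 & 3 & 1,2 \\ \hline
16 & 3,5,6 & 3,4 \\ \hline
18 & 6,7 & 3,4 \\ \hline
27 & 7,8,\ldots,12 & 2,5,6,7 \\ \hline
32 & 4,7,9,10,\ldots,14 & 3,6,7,8,9 \\ \hline
\end{array}
\]

\section{The top homology of hypergraph matching complexes in other residue classes} \label{top}

By Theorem \ref{main}, any information about ${\bf M}_p$ transfers to the Quillen complex. The top homology of $\M_p(kp+b)$ vanishes for $b=0<k$ and is known for $b=1$ \cite{SW,Ra}. For general $b$, its constituents with $k+1$ parts are given in \cite[Corollary 5.7]{SW}. We close by extending that range.

\begin{proposition}
Let $p \ge 2$ be an integer and let $n=kp+b$ with $1 \le b<p$. If $\lambda \vdash n$ and $l(\lambda)>k-b$, then $\cs^\lambda$ does not occur in $\rh_i(\M_p(n))$ for $i<k-1$. Its multiplicity in $\rh_{k-1}(\M_p(n))$ is the coefficient of $\s_\lambda$ in
\[
\sum_{i=0}^k(-1)^i\e_{k-i}[\h_p]\,\h_{b+ip}.
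\]
\end{proposition}

\begin{proof}
Let $l=l(\lambda)$. By the branching rule, the restriction of $\cs^\lambda$ to $S_l$ contains the sign representation. Apply Lemma \ref{bad}(2) with $X$ the set of hyperedges meeting $[l]$. A transposition in $S_l$ that fixes each member of $\gamma$ acts trivially on the summand indexed by $\gamma$. So the orbit of $\gamma$ can contribute the sign representation only if each member of $\gamma$ meets $[l]$ in one point and at most one point of $[l]$ is left uncovered.

In that case $\Lambda_\gamma \cong \M_p(k'p+b')$, where $k'=k-|\gamma|$ and $(|\gamma|,b')$ is $(l,b)$ or $(l-1,b-1)$. Our hypothesis gives $k' \le b'+1$, so by Theorem \ref{athan} the homology of $\Lambda_\gamma$ lies in degree $k'$. Hence the sign representation occurs in the first page only in total degree $k$. This proves the first claim. The second follows from (\ref{chains}) and the Hopf trace formula.
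\end{proof}

The hypothesis cannot be weakened to $l(\lambda) \ge k-b$, since $\rh_1(\M_3(10)) \cong \cs^{(5,5)}$ by the table in \cite{SW}. For $b \ge 2$, we leave open the multiplicities in the top homology with $l(\lambda) \le k-b$.

\end{document}
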